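\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\title[Electroconvection with finite electrodes]{On electroconvection with finite electrodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rr}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We study a two dimensional conducting film suspended between electrodes of finite size, with the electric field determined in all of three dimensional space. If the electrodes are smooth where they meet the film, we prove global regularity and uniqueness for arbitrary data and voltage. We also prove that the mean current stays within a fixed multiple of the Ohmic current, uniformly in voltage and viscosity, although in a symmetric annulus the state of rest becomes unstable. For electrodes of any shape, including plates and wires, we construct global weak solutions which are smooth inside the film.
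\end{abstract}
\maketitle

\section{Introduction}
A weakly conducting liquid film suspended between two electrodes begins to flow when the applied voltage is large enough. The onset of this motion and the current it carries have been studied extensively for smectic films \cite{dmb,ddm,tdm}. The fluid is two dimensional, but the electric field fills the surrounding space, so the shape of the electrodes enters the equations.

Let $\Omega\subset\Rr^2=\{z=0\}\subset\Rr^3$ be a bounded connected open set with smooth boundary $\Gamma=\Gamma_1\cup\Gamma_2$, where both parts are nonempty. The electrodes are disjoint closed sets $K_1,K_2\subset\Rr^3\setminus\Omega$, with $\Gamma_i\subset K_i$ and $K_1$ bounded. We write $K=K_1\cup K_2$ and $D=\Rr^3\setminus K$. The surface charge density $q$ and the velocity $u$ obey
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_tq+u\cdot\na q=\Delta\phi,\\
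&\pa_tu+u\cdot\na u-\nu\Delta u+\na p=-q\na\phi,\qquad \na\cdot u=0
\end{aligned}\right.
\end{equation}
in $\Omega$, with $u=0$ on $\Gamma$. Here $\phi$ is the restriction to $\Omega$ of the potential $\Phi$, which solves
\begin{equation}\label{pot}
-\Delta_3\Phi=2q\delta_\Omega\ \text{ in }D,\qquad \Phi=V\ \text{ on }K_1,\qquad \Phi=0\ \text{ on $K_2$ and at infinity}.
\end{equation}
The voltage $V$ and the viscosity $\nu$ are positive. Derivatives without the subscript $3$ are two dimensional. No boundary condition is imposed on $q$.

This is the model with which Constantin, Elgindi, Ignatova and Vicol begin the paper \cite{ceiv}. Expecting singularities of $q$ on $\Gamma$, they set it aside and replaced the electrodes by infinite vertical cylinders. Then $\Delta\phi=-\Lambda_Dq$, where $\Lambda_D$ is the square root of the Dirichlet Laplacian. The charge obeys a maximum principle, and they proved global regularity. Later analysis has kept this operator, or its analogue without boundaries. It includes long time dynamics \cite{ai1,ai2}, rough data and magnetic fields \cite{agl}, and large data regularity with Darcy's law \cite{aciln}. With infinite cylinders, however, the voltage drops out of the charge equation. The charge decays whatever the flow does, and convection is not sustained unless a forcing is added. Bonito and Wei \cite{bw} compared infinite and flat electrodes numerically and found lasting convection only for the latter. To our knowledge, no existence theorem has been available for \eqref{sys}--\eqref{pot} with finite electrodes.

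We say that the electrodes have \emph{smooth contact} with the film if, in a neighborhood of $\Gamma$, the set $K$ is the closure of a smooth open set whose boundary is transversal to the plane $z=0$. The contact angle $\theta\in(0,\pi)$ may vary along $\Gamma$, and nothing is assumed about $K$ away from $\Gamma$. A film attached to the side walls of two cylinders of finite height is an example.

Our main results are Theorems \ref{main} and \ref{ohm} below. For smooth contact, Theorem \ref{main} gives a unique global strong solution for all data, $V$ and $\nu$. The charge stays bounded for all time, and if it is initially H\"older continuous and zero on $\Gamma$, it continues to vanish there. Theorem \ref{ohm} determines the current--voltage law up to a constant. The electric Nusselt number, which is the mean current divided by the Ohmic current, satisfies
\[
1\le \mathrm{Nu}\le C(\Omega,K)\qquad\text{for all $V$, $\nu$ and all solutions}.
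\]
Experiments find $\mathrm{Nu}$ growing like a power, between about $1/5$ and $1/4$, of the Rayleigh number $V^2/\nu$ over the accessible range \cite{tdm}. In the model with fixed electrodes in smooth contact, any such law must saturate. Unbounded growth is possible only if the contact fails to be smooth. A comparable role of the electrode edge was found by De Visschere \cite{dv} for space-charge-limited currents in films without flow.

For arbitrary electrodes, including the plates and wires of \cite{dmb,ddm}, Theorem \ref{weak} gives global weak solutions which can be singular only on $\Gamma$. Uniqueness and boundedness up to a sharp edge remain open. Finally, Theorem \ref{onset} shows that finite electrodes do produce an instability. In a symmetric annulus with smooth contact, the state of rest attracts all solutions at low voltage and is linearly unstable at high voltage.

The difficulty is that the charge induced on the electrodes contributes to $\Delta\phi$ a term of the same order as the dissipation, with a kernel of no definite sign. The energy controls only a negative norm of $q$. We represent the induced charge by mirror images and find two facts, valid for every contact angle. To leading order, the negative part of the image kernel is dominated by the direct kernel. Moreover, both the resulting operator and its adjoint absorb charge at the rate $2\sin^2\theta/(\pi\dist(x,\Gamma))$. These facts give $L^\infty$ and $L^1$ estimates which do not involve the velocity. The $L^1$ estimate controls $\int|q|/\dist(x,\Gamma)$, and this quantity bounds the current. Our use of convexity with a boundary absorption term follows the inequalities of \cite{cc} and, for $\Lambda_D$, of \cite{ci}.

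\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$. Functions on $\Omega$ are extended by zero. We fix $d\in C^\infty(\overline\Omega)$ with $0<d\le\min\{1,\dist(\cdot,\Gamma)\}$ in $\Omega$ and $d=\dist(\cdot,\Gamma)$ near $\Gamma$, and we set
\[
\rho(x,y)=|x-y|+d(x)+d(y).
\]
For $0<s<1$, integration over dyadic annuli gives
\begin{equation}\label{rho}
\int_\Omega\frac{dy}{\rho^3}\le\frac C{d(x)},\qquad
\int_\Omega\frac{dy}{\rho^2}\le C(1+|\log d(x)|),\qquad
\int_\Omega\frac{d(y)^{-s}}{\rho^2}\,dy\le C_sd(x)^{-s}.
\end{equation}

Let $\Lambda=\sqrt{-\Delta}$ in $\Rr^2$, and let $W$ be the space of functions in $H^{1/2}(\Rr^2)$ which vanish outside $\Omega$. Its norm is
\[
\|f\|_W^2=\|\Lambda^{\frac12}f\|^2_{L^2(\Rr^2)}=\frac1{4\pi}\iint_{\Omega\times\Omega}\frac{|f(x)-f(y)|^2}{|x-y|^3}+\int_\Omega\kappa f^2,
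\qquad \kappa(x)=\frac1{2\pi}\int_{\Rr^2\setminus\Omega}\frac{dy}{|x-y|^3}.
\]
We have $\kappa\simeq1/d$, and $\kappa d\to1/\pi$ at $\Gamma$. The space $C_0^\infty(\Omega)$ is dense in $W$, the embeddings $H_0^1\subset W\subset L^2$ are compact, and $W\subset L^4$. The pairing of $W'$ with $W$ is denoted $\langle\cdot,\cdot\rangle$. The fractional Leibniz rule and the Gagliardo--Nirenberg inequality for $\|\Lambda^{1/2}v\|_{L^4}$ give
\begin{equation}\label{prod}
\|vf\|_W\le C\big(\|v\|_\infty+\|v\|_\infty^{\frac12}\|\na v\|_2^{\frac12}\big)\|f\|_W,\qquad v\in H_0^1\cap L^\infty .
\end{equation}
Thus $u\cdot\na f=\na\cdot(uf)\in W'$ if $f\in W$ and $u\in H_0^1\cap L^\infty$ is divergence-free. If $\beta'$ is Lipschitz and $\beta'(0)=0$, then $f\mapsto\beta'(f)$ takes strongly convergent sequences in $W$ to weakly convergent ones. By approximation,
\begin{equation}\label{chain}
\langle u\cdot\na f,\beta'(f)\rangle=0,\qquad \frac d{dt}\int_\Omega\beta(f)=\langle\pa_tf,\beta'(f)\rangle,
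\end{equation}
where the second identity is for $f$ in
\[
\mathcal W_T=L^2(0,T;W)\cap H^1(0,T;W')\subset C([0,T];L^2).
\]
We use the theorem of Lions \cite{lm}: if $\mathcal L(t):W\to W'$ is measurable and uniformly bounded, and $\langle\mathcal Lf,f\rangle\ge c\|f\|_W^2-C\|f\|_2^2$, then $\pa_tf+\mathcal Lf=F\in L^2(0,T;W')$ has a unique solution in $\mathcal W_T$ for each initial datum in $L^2$.

Let $\PP$ be the Leray projector, $H$ its range in $L^2$, and $A=-\PP\Delta$ the Stokes operator. We work in
\[
X=\mathcal D(A^{\frac58})\subset H^{\frac54}\cap H_0^1\subset W^{1,\frac83}\cap L^\infty .
\]
The spectral theorem and the analyticity of the Stokes semigroup in $L^{8/3}$ \cite{giga} give
\begin{equation}\label{stokes}
\|e^{-tA}\PP v\|_X\le Ct^{-\frac58}e^{-ct}\|v\|_2,\qquad \|\na e^{-tA}\PP v\|_\infty\le Ct^{-\frac78}\|v\|_{\frac83}.
\end{equation}
For the two dimensional Navier--Stokes equations with $u_0\in H\cap H^1_0$ and a force in $L^\infty(0,T;L^2)$, the solution is in $L^2(0,T;\mathcal D(A))$. Its norm $\|\na u\|_2$ is bounded in terms of $\nu$ and the norms of $u_0$ and of the force, independently of $T$ \cite{cf}.

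Let $\HH(D)\subset L^6(\Rr^3)$ be the completion of $C_0^\infty(D)$ in the norm $\|\Phi\|_\HH=\|\na_3\Phi\|_{L^2(\Rr^3)}$. We fix $\chi\in C_0^\infty(\Rr^3)$ equal to $1$ near $K_1$ and to $0$ near $K_2$. The boundary conditions in \eqref{pot} mean that $\Phi-V\chi\in\HH(D)$. We write $N(\xi)=1/(4\pi|\xi|)$ for $\xi\in\Rr^3$. The restriction of $2N$ to the plane is the kernel of $\Lambda^{-1}$. The following lemma holds for all electrodes.

\begin{lemma}\label{local}
Let $q\in L^2_{loc}(\Omega)$ and $\Phi\in\HH(\Rr^3)$ satisfy $-\Delta_3\Phi=2q\delta_\Omega$ in $D$, and let $\eta\in C_0^\infty(\Omega)$. Then
\[
\eta\phi=\Lambda^{-1}(\eta q)+h,\qquad \|\na h\|_{L^2(\Rr^2)}\le C\|\Phi\|_\HH .
\]
On compact subsets of the interior of $\{\eta=1\}$, each derivative of $h$ is bounded by $C\|\Phi\|_\HH$. Also,
\begin{equation}\label{qloc}
\|\eta q\|_2\le C\big(\|\na\phi\|_2+\|\Phi\|_\HH\big).
\end{equation}
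The constants depend on $K$ only through a lower bound for its distance to the support of $\eta$.
\end{lemma}
\begin{proof}
Take $\zeta=\eta(x)\eta_1(z)\in C_0^\infty(D)$ with $\eta_1=1$ near $0$. Then $\zeta\Phi=2N*(\eta q\delta_\Omega)-N*F$, where $F=2\na_3\zeta\cdot\na_3\Phi+\Phi\Delta_3\zeta$ has compact support and $\|F\|_{L^2}\le C\|\Phi\|_\HH$. Let $h$ be the trace of $-N*F$. The gradient of $N*F$ is in $H^1(\Rr^3)$, and $N*F$ is harmonic near the interior of $\{\eta=1\}$. This gives the bounds on $h$, and \eqref{qloc} follows from $\eta q=\Lambda(\eta\phi-h)$.
\end{proof}

\section{The relaxation of charge}
In this section the contact is smooth, and constants depend only on $\Omega$ and $K$. Let $\Phi_e$ solve \eqref{pot} with $q=0$ and $V=1$. Its restriction $\phi_e$ to the film is in $C^\infty(\overline\Omega)$, and $0\le\phi_e\le1$. Let $G(\xi,y)=N(\xi-y)-R(\xi,y)$ be the Green function of $D$. Then
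\[
\phi=V\phi_e+Sq,\qquad Sf(x)=2\int_\Omega G(x,y)f(y)\,dy,
\]
and the charge equation reads
\begin{equation}\label{qeq}
\pa_tq+u\cdot\na q+Lq=Vg,\qquad L=-\Delta S,\qquad g=\Delta\phi_e .
\end{equation}
We put $\tau=-2\Delta_xR$ and
\[
k(x,y)=\frac1{2\pi|x-y|^3}+\tau(x,y),\qquad b(x)=\kappa(x)-\int_\Omega\tau(x,y)\,dy,\qquad b^*(x)=\kappa(x)-\int_\Omega\tau(y,x)\,dy .
\]
For $f\in C_0^\infty(\Omega)$ we have
\begin{equation}\label{L}
Lf(x)=\Lambda f(x)-\int_\Omega\tau(x,y)f(y)\,dy=\mathrm{p.v.}\!\int_\Omega k(x,y)\big(f(x)-f(y)\big)\,dy+b(x)f(x),
\end{equation}
and $\int_\Omega Lf=\int_\Omega b^*f$. The kernel $k$ need not be symmetric or positive.

\begin{prop}\label{kernel}
For $x,y\in\Omega$ and $j=0,1,2$,
\begin{equation}\label{kb}
|\na_x^jR(x,y)|\le C\rho^{-1-j},\qquad k(x,y)\ge-C\rho^{-2}.
\end{equation}
If $x$ tends to a point of $\Gamma$ with contact angle $\theta$, then
\begin{equation}\label{absorb}
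d(x)b(x)\to\frac{2\sin^2\theta}\pi,\qquad d(x)b^*(x)\to\frac{2\sin^2\theta}\pi .
\end{equation}
\end{prop}
\begin{proof}
If $d(y)$ is bounded below, then $R(\cdot,y)$ is a bounded harmonic function with smooth boundary values near $\Gamma$, uniformly in $y$, and \eqref{kb} follows. Let $d(y)$ be small. Let $y'$ be the point of $K$ nearest to $y$, and set
\[
\ell=|y-y'|,\qquad \mathbf n=(y-y')/\ell,\qquad y^*=y'-\ell\mathbf n,\qquad r=|\xi-y^*| .
\]
By transversality, $\ell\simeq d(y)$. There are balls of a fixed radius tangent to $\pa K$ at $y'$, one in $K$ and one in $D$. Hence
\begin{equation}\label{balls}
(\xi-y')\cdot\mathbf n\ge-C|\xi-y'|^2\ \text{ in }\overline D,\qquad |(\xi-y')\cdot\mathbf n|\le C|\xi-y'|^2\ \text{ on }\pa D .
\end{equation}
For the same reason, $r\simeq|\xi-y'|+\ell$ in $\overline D$ and $r\simeq|\xi-y|$ on $\pa D$. In particular $r\simeq\rho(x,y)$ if $\xi=x\in\Omega$. We also have
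\begin{equation}\label{mirror}
r^2-|\xi-y|^2=4\ell\,(\xi-y')\cdot\mathbf n .
\end{equation}
The function $R_1(\xi)=R(\xi,y)-N(\xi-y^*)$ is harmonic in $D$, with boundary values
\[
N(\xi-y)-N(\xi-y^*)=\frac{\ell\,(\xi-y')\cdot\mathbf n}{\pi r|\xi-y|(r+|\xi-y|)} .
\]
These are bounded by \eqref{balls}, so $|R_1|\le C$ by the maximum principle. On the smooth part of $\pa D$ near $\Gamma$, the tangential derivatives of $(\xi-y')\cdot\mathbf n$ of order $j\le3$ are $O(r^{2-j})$. Those of the boundary values are therefore $O(r^{-j})$. Schauder estimates in balls of radius $c\rho$ give $|\na^jR_1(x)|\le C\rho^{-j}$ for $j\le2$. This proves the first bound in \eqref{kb}. Since $\Delta N=-\pa_z^2N$, it also gives
\begin{equation}\label{tau}
\tau(x,y)=\frac1{2\pi}\Big(\frac{3(y_3^*)^2}{|x-y^*|^5}-\frac1{|x-y^*|^3}\Big)+O(\rho^{-2}).
\end{equation}
By \eqref{balls} and \eqref{mirror}, $|x-y|^2\le(1+C\ell)|x-y^*|^2$. Thus
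\[
|x-y|^{-3}-|x-y^*|^{-3}\ge-C\ell\rho^{-3}\ge-C\rho^{-2},
\]
and the second bound in \eqref{kb} follows.

To prove \eqref{absorb}, we dilate by $1/d(x)$ about the point of $\Gamma$ nearest to $x$. In suitable coordinates the film converges to $\{y_1>0\}$, the surface $\pa K$ converges to a plane, and $y^*$ converges to $(y_1\cos2\theta,y_2,y_1\sin2\theta)$. Dominated convergence applies because $|\tau|\le C\rho^{-3}$, and the error in \eqref{tau} disappears in the limit. The integral of the limit kernel in the variable $x_2-y_2$ is
\[
\frac1\pi\,\frac{(y_1\sin2\theta)^2-(x_1-y_1\cos2\theta)^2}{|x_1-e^{2i\theta}y_1|^4}=-\frac1\pi\operatorname{Re}\frac1{(x_1-e^{2i\theta}y_1)^2}.
\]
Its integral over $y_1>0$ is $\cos2\theta/(\pi x_1)$, and its integral over $x_1>0$ is $\cos2\theta/(\pi y_1)$. Both limits in \eqref{absorb} therefore equal $(1-\cos2\theta)/\pi$.
\end{proof}

The boundedness of the Riesz transforms and the Schur test, with \eqref{rho} and \eqref{kb}, show that
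\begin{equation}\label{Sp}
S:L^p(\Omega)\to W_0^{1,p}(\Omega)\quad\text{is bounded for }1<p<\infty .
\end{equation}
Also $\iint|\tau(x,y)f(y)\zeta(x)|\le C\|f/\sqrt d\|_2\|\zeta/\sqrt d\|_2$, so $L:W\to W'$ is bounded.

We now remove the long jumps from $L$. For $\delta>0$ let
\[
Bf(x)=\int_{\Omega\cap\{|x-y|\ge\delta\}}k(x,y)f(y)\,dy,\qquad L_0=L+B .
\]
The operator $B$ is bounded from $L^1$ to $L^\infty$. The operator $L_0$ has the last form in \eqref{L}, with kernel $k_0=k\mathbf 1_{|x-y|<\delta}$ and with $b,b^*$ replaced by
\[
b_0(x)=b(x)+\int_{|x-y|\ge\delta}k(x,y)\,dy,\qquad b_0^*(x)=b^*(x)+\int_{|x-y|\ge\delta}k(y,x)\,dy .
\]
Let $k_0^-\ge0$ be the negative part of $k_0$, and put $a(x)=\int k_0^-(x,y)\,dy$ and $a^*(x)=\int k_0^-(y,x)\,dy$. We can fix $\delta$ and $c_0>0$ such that
\begin{equation}\label{dom}
b_0,\,b_0^*\ge\frac{4c_0}d,\qquad a,\,a^*\le C\log\Big(1+\frac\delta d\Big)\le\frac{c_0}d\qquad\text{in }\Omega .
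\end{equation}
Indeed, $b_0\ge b-C(1+|\log d|)$ by \eqref{kb}. So \eqref{absorb} gives the first inequality on a set $\{d<d_1\}$, with $c_0$ and $d_1$ independent of $\delta$. On $\{d\ge d_1\}$ both $b$ and $\tau$ are bounded, and $b_0\ge1/\delta-C(d_1)$. The same applies to $b_0^*$. The logarithmic bound follows from \eqref{kb}, with $C$ independent of $\delta$. It remains to take $\delta$ small.

From \eqref{dom} we obtain
\[
\langle L_0f,f\rangle=\frac12\iint k_0(x,y)|f(x)-f(y)|^2+\frac12\int(b_0+b_0^*)f^2\ge2c_0\int\frac{f^2}d .
\]
We also have $\langle L_0f,f\rangle\ge\|f\|_W^2-C\int f^2/d$. Together these give
\begin{equation}\label{coer}
\langle L_0f,f\rangle\ge c\|f\|_W^2,\qquad\langle Lf,f\rangle\ge c\|f\|_W^2-C\|f\|_2^2 .
\end{equation}

\begin{prop}\label{linear}
Let $u\in C([0,T];X)$, let $q_0$ and $F$ be bounded, and let $q\in\mathcal W_T$ solve $\pa_tq+u\cdot\na q+L_0q=F$ with $q(0)=q_0$. Then, in the sense of distributions in time,
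\begin{equation}\label{lone}
\frac d{dt}\|q\|_1+2c_0\int_\Omega\frac{|q|}d\le\|F\|_1 .
\end{equation}
Let $c_1=c_0/4$. There is $\alpha_0>0$ such that, for $0\le\alpha\le\alpha_0/(1+\sup|u|)$,
\begin{equation}\label{linf}
\|d^{-\alpha}q(t)\|_\infty\le\max\big\{e^{-c_1t}\|d^{-\alpha}q_0\|_\infty,\ c_1^{-1}\sup|F|\big\}.
\end{equation}
\end{prop}
\begin{proof}
Let $\beta(s)=\sqrt{s^2+\eps^2}-\eps$ and $\tilde\beta(s)=s\beta'(s)-\beta(s)\ge0$. For $f\in C_0^\infty(\Omega)$,
\[
\beta'(f)L_0f-L_0\beta(f)=\int k_0(x,y)\big[\tilde\beta(f(x))+\beta(f(y))-\beta'(f(x))f(y)\big]\,dy+b_0\tilde\beta(f).
\]
The bracket is nonnegative by convexity, and it is at most $\tilde\beta(f(x))+2|f(y)|$. Because $b_0\ge a$, integration in $x$ gives
\[
\langle L_0f,\beta'(f)\rangle\ge\int b_0^*\beta(f)-2\int a^*|f| .
\]
This extends to $f\in W$ by Fatou's lemma, since $a^*\in L^2$. We use it in \eqref{chain}, integrate in time, and let $\eps\downarrow0$ by monotone convergence. As $b_0^*-2a^*\ge2c_0/d$, we obtain \eqref{lone}.

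Next let $0<\alpha\le1/4$ and $v=d^\alpha\in W$. We claim that $|L_0v|\le Cv/d$ and that, for small $\alpha$,
\begin{equation}\label{barrier}
L_0v(x)-2\int k_0^-(x,y)v(y)\,dy\ge c_0\frac{v(x)}{d(x)} .
\end{equation}
Since $b_0-2a\ge2c_0/d$, it suffices to show that
\[
\Big|\mathrm{p.v.}\!\int k_0(x,y)\big(v(x)-v(y)\big)\,dy\Big|+\int k_0^-(x,y)|v(x)-v(y)|\,dy\le C\alpha\frac{v(x)}{d(x)} .
\]
In the disc $|x-y|\le c\,d(x)$ we use $|\na^jv|\le C\alpha v/d^j$ for $j=1,2$. The singular part of $k_0$ is even, while $\tau$ and $k_0^-$ are $O(d(x)^{-3})$, so this disc contributes $O(\alpha v/d)$. Outside the disc we have $|k_0|\le C|x-y|^{-3}$ and
\[
|v(y)-v(x)|\le C\alpha v(x)\Big(\sqrt{d(y)/d(x)}+\sqrt{d(x)/d(y)}\Big).
\]
For $r\ge c\,d(x)$, the integral of $d^{\pm1/2}$ over $\Omega\cap B_r(x)$ is at most $Cr^{2\pm1/2}$. Summing over dyadic annuli proves the claim. Note that $v/d$ defines an element of $W'$, because $\int v^2/d<\infty$.

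Let $\mu(t)$ be the right side of \eqref{linf}, which we may assume finite. Put
\[
w_\pm=(\pm q-\mu v)_+,\qquad w=w_++w_-,\qquad q_1=q-w_++w_- .
\]
The function $f_\pm=\mu v\mp q_1$ lies between $0$ and $2\mu v$, and it vanishes where $w_\pm>0$. Hence
\[
\langle L_0f_\pm,w_\pm\rangle=-\iint k_0(x,y)f_\pm(y)w_\pm(x)\le2\mu\iint k_0^-(x,y)v(y)w_\pm(x).
\]
By \eqref{coer} and \eqref{barrier},
\[
\langle L_0q,w_+-w_-\rangle\ge\langle L_0q_1,w_+-w_-\rangle\ge c_0\mu\int\frac{vw}d .
\]
Applying \eqref{chain} to $\pm q-\mu v$, we find
\[
\frac12\frac d{dt}\|w\|_2^2\le\int\Big(|F|-\mu'v+\mu|u\cdot\na v|-c_0\mu\frac vd\Big)w .
\]
Now $|F|\le c_1\mu$, $-\mu'\le c_1\mu$ and $v\le1\le v/d$. Also $|u\cdot\na v|\le c_0v/(2d)$ if $\alpha_0$ is small. The integrand is thus nonpositive, and $w=0$. This proves \eqref{linf} for $\alpha>0$. The case $\alpha=0$ follows by letting $\alpha\to0$ if $q_0$ has compact support. It follows in general by truncating $q_0$ and using continuous dependence in $L^2$.
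\end{proof}

We need three more properties of the electrostatic energy $(Sf,f)$.

\begin{lemma}\label{energy}
Let $f\in L^2$, $\zeta\in H_0^1$ and $\eps>0$, and let $v$ be a Lipschitz vector field vanishing on $\Gamma$. Then
\begin{gather}
|(f,\zeta)|\le C(Sf,f)^{\frac12}\|\na\zeta\|_2,\qquad 0\le(Sf,f)\le C\|\na Sf\|_2^2,\label{e1}\\
\|f\|_1\le\eps\int_\Omega\frac{|f|}d+C_\eps\|\na Sf\|_2,\label{e2}\\
|(f,v\cdot\na Sf)|\le C\|\na v\|_\infty(Sf,f).\label{e3}
\end{gather}
\end{lemma}
\begin{proof}
The potential $\Psi=2\int G(\cdot,y)f(y)\,dy$ satisfies $\int\na_3\Psi\cdot\na_3Z=2(f,Z)$ for $Z\in\HH(D)$. In particular $\|\Psi\|_\HH^2=2(Sf,f)$. By transversality, the set $\{x\in\Omega,\ |z|\le c\,d(x)\}$ lies in $D$ for small $c$. By Hardy's inequality, the extension
\[
\tilde\zeta(x,z)=\zeta(x)\Big(1-\frac{|z|}{c\,d(x)}\Big)_+
\]
belongs to $\HH(D)$, with $\|\tilde\zeta\|_\HH\le C\|\na\zeta\|_2$. Taking $Z=\tilde\zeta$ gives the first inequality in \eqref{e1}, and $\zeta=Sf$ gives the second. For \eqref{e2} we use $|f|\le\eps|f|/d$ where $d\le\eps$. Elsewhere we use \eqref{qloc} for $\Psi$, together with \eqref{e1}.

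For \eqref{e3} we may assume $f\in C_0^\infty(\Omega)$. We may also assume that $v$ has compact support, because a cutoff near $\Gamma$ increases $\|\na v\|_\infty$ by a bounded factor. The horizontal derivatives of $\Psi$ are then in $H^1_{loc}(D)$. The choice $Z=\tilde v\cdot\na\Psi$ gives the Rellich identity
\[
2(f,v\cdot\na Sf)=\int_D\Big(\sum_{i\le3,\,j\le2}\pa_i\tilde v_j\,\pa_i\Psi\,\pa_j\Psi-\frac12(\na\cdot\tilde v)|\na_3\Psi|^2\Big).
\]
Since $|v|\le Cd\|\na v\|_\infty$, we have $|\na_3\tilde v|\le C\|\na v\|_\infty$, and \eqref{e3} follows.
\end{proof}

\section{Global regularity and the current}
The contact is again smooth. By a solution we mean a pair $u\in C([0,\infty);X)$, $q\in C([0,\infty);L^2)$, with $q$ bounded on bounded time intervals, which satisfies \eqref{sys} in distributions with $\phi=V\phi_e+Sq$.

\begin{thm}\label{main}
Assume smooth contact. Let $V,\nu>0$, $u_0\in X$ and $q_0\in L^\infty(\Omega)$. Then \eqref{sys}--\eqref{pot} has a unique global solution. It obeys
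\begin{equation}\label{unif}
\sup_{t\ge0}\big(\|u(t)\|_X+\|q(t)\|_\infty\big)<\infty,
\end{equation}
and $u\in L^2(0,T;\mathcal D(A))\cap L^1(0,T;W^{1,\infty})$, $q\in\mathcal W_T$ for all $T$. All spatial derivatives of $u$ and $q$ are locally bounded in $\Omega\times(0,\infty)$, and
\begin{equation}\label{ball}
\limsup_{t\to\infty}\big(\|u(t)\|_2+\|q(t)\|_\infty\big)\le\frac{C(\Omega,K)\,V}{\min\{1,\nu\}} .
\end{equation}
If $q_0$ is H\"older continuous on $\overline\Omega$ and vanishes on $\Gamma$, then there are $C,\alpha>0$ such that $|q(x,t)|\le Cd(x)^\alpha$ for all $t\ge0$.
\end{thm}

The current which enters the film from $K_1$ is $I=\int_{\Gamma_1}\pa_n\phi\,ds$, where $n$ is the outer normal of $\Omega$. Explicitly,
\[
I=V\int_{\Gamma_1}\pa_n\phi_e\,ds+\int_\Omega\Pi(y)q(y)\,dy,\qquad \Pi(y)=2\int_{\Gamma_1}\pa_{n}G(x,y)\,ds(x).
\]
By \eqref{kb}, $|\na_xG|\le C|x-y|^{-2}$. So $|\Pi|\le C/d$ and
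\begin{equation}\label{Ib}
|I|\le C_1\Big(V+\int_\Omega\frac{|q|}d\Big).
\end{equation}
The right side is locally integrable in time by \eqref{lone}. Let $\phi_c$ be the harmonic function in $\Omega$ equal to $1$ on $\Gamma_1$ and to $0$ on $\Gamma_2$. The Ohmic current is $\gamma V$, where $\gamma=\|\na\phi_c\|_2^2$ is the conductance of the film.

\begin{thm}\label{ohm}
Assume smooth contact. There is a constant $C$, depending only on $\Omega$ and $K$, such that for all $V,\nu>0$ every solution obeys
\[
\gamma V\le\liminf_{T\to\infty}\frac1T\int_0^TI\,dt\le\limsup_{T\to\infty}\frac1T\int_0^TI\,dt\le C\gamma V .
\]
\end{thm}

We prove the two theorems together. We construct the solution, show that it is unique, and then combine the energy balance with \eqref{lone}. Interior smoothness is proved in Proposition \ref{interior}.

\subsection*{Existence}
For a given $u\in C([0,T];X)$, the theorem of Lions, with \eqref{prod}, \eqref{chain} and \eqref{coer}, gives a unique solution $q=q[u]\in\mathcal W_T$ of \eqref{qeq} with datum $q_0$. The $L^2$ estimate does not involve $u$. Hence $F=Vg+Bq$ is bounded independently of $u$, and \eqref{linf} with $\alpha=0$ yields
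\begin{equation}\label{apriori}
\|q\|_{L^\infty(0,T;L^\infty)}+\|q\|_{L^2(0,T;W)}\le Ce^{CT}(\|q_0\|_\infty+V).
\end{equation}
By \eqref{Sp}, $\na\phi$ and $q\na\phi$ are bounded in $L^\infty(0,T;L^p)$ for all $p<\infty$. We define
\[
\mathcal Tu(t)=e^{-\nu tA}u_0-\int_0^te^{-\nu(t-s)A}\PP(u\cdot\na u+q\na\phi)\,ds .
\]
Let $T\le1$, $\bar u=u_1-u_2$ and $\bar q=q[u_1]-q[u_2]$. Then
\[
\pa_t\bar q+u_1\cdot\na\bar q+L\bar q=-\bar u\cdot\na q[u_2],\qquad\bar q(0)=0 .
\]
By \eqref{prod}, \eqref{coer} and \eqref{apriori}, the norm of $\bar q$ in $L^\infty_tL^2\cap L^2_tW\subset L^4_tL^{8/3}$ is at most $C\sup_t\|\bar u\|_X$. Here $C$ depends on $\|q_0\|_\infty$ and $V$. The difference of the forces is $\bar q\na\phi_1+q[u_2]\na S\bar q$, and it obeys the same bound in $L^4_tL^2$. We also have $\|u\cdot\na v\|_2\le C\|u\|_X\|v\|_X$. By \eqref{stokes}, the Duhamel integral maps $L^4_tL^2$ to $C([0,T];X)$ with norm at most $C_\nu T^{1/8}$. So $\mathcal T$ is a contraction on the ball of radius $\|u_0\|_X+1$, for $T$ small in terms of $\|u_0\|_X$, $\|q_0\|_\infty$, $V$ and $\nu$.

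On any interval of existence, a bound for $\|q\|_\infty$ bounds the force in $L^2$, and hence bounds $\|\na u\|_2$. Interpolation gives $\|u\cdot\na u\|_2\le C\|\na u\|_2^{3/2}\|u\|_X^{1/2}$, and the Duhamel formula with \eqref{stokes} then bounds $\|u\|_X$. These bounds for $u$ depend on the interval only through $\sup_t\|q\|_\infty$. In view of \eqref{apriori}, the solution is global.

\subsection*{Uniqueness}
Let $(u,q)$ be any solution. Then $u\cdot\na u+q\na\phi\in L^\infty(0,T;L^{8/3})$, so $\na u\in L^1(0,T;L^\infty)$ by \eqref{stokes}. The function $f=q-q[u]\in C([0,T];L^2)$ solves $\pa_tf+\na\cdot(uf)=\Delta Sf$ in $L^2(0,T;H^{-1})$. Since $S$ is symmetric and maps $L^2$ to $H_0^1$, mollification in time justifies testing with $Sf$. By \eqref{e3},
\[
\frac12\frac d{dt}(Sf,f)+\|\na Sf\|_2^2=(f,u\cdot\na Sf)\le C\|\na u\|_\infty(Sf,f).
\]
Thus $(Sf,f)=0$, and $f=0$ by \eqref{e1}. So $u$ is a fixed point of $\mathcal T$, and uniqueness follows from the contraction estimate.

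\subsection*{The energy balance}
We claim that
\begin{equation}\label{balance}
\frac{d\mathcal E}{dt}+\nu\|\na u\|_2^2+\|\na\phi\|_2^2=VI,\qquad
\mathcal E=\frac12\|u\|_2^2+\frac12(Sq,q)+V(q,\phi_e).
\end{equation}
Let $J=qu-\na\phi$ and $\chi_\eps=(1-\dist(\cdot,\Gamma_1)/\eps)_+$. Testing the charge equation with $\phi-V\chi_\eps\in H_0^1$ gives
\[
\frac d{dt}\Big(\frac12(Sq,q)+V(q,\phi_e-\chi_\eps)\Big)=(qu,\na\phi)-\|\na\phi\|_2^2-V(J,\na\chi_\eps).
\]
The first term on the right cancels against the work term in the kinetic energy balance. It remains to show that $(J,\na\chi_\eps)\to-I$ in $L^1(0,T)$.

We split $q=q'+q''$, where $q'=q\mathbf 1_{d<2\eps}$. The contributions of $qu$ and $\na Sq'$ are bounded by
\[
C(1+\|u\|_\infty)\,\eps^{-\frac12}\|q'\|_2\le C(1+\|u\|_\infty)\Big(\int_{d<2\eps}\frac{q^2}d\Big)^{\frac12},
\]
which tends to zero in $L^2(0,T)$. If $d(y)\ge2\eps$, then $2\int\na_xG(x,y)\cdot\na\chi_\eps(x)\,dx$ is bounded by $C/d(y)$, and it converges to $\Pi(y)$. Since $q/d\in L^1(\Omega\times(0,T))$, dominated convergence gives $(\na Sq'',\na\chi_\eps)\to\int\Pi q$. Finally $(\na\phi_e,\na\chi_\eps)\to\int_{\Gamma_1}\pa_n\phi_e$. This proves \eqref{balance}.

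\subsection*{Uniform bounds}
From here on, constants depend only on $\Omega$ and $K$. Let $Y=\int|q|/d$. We apply \eqref{lone} with $F=Vg+Bq$, so that $\|F\|_1\le C(V+\|q\|_1)$. Using \eqref{e2} and $\|\na Sq\|_2\le\|\na\phi\|_2+CV$, we obtain
\begin{equation}\label{mass}
\frac d{dt}\|q\|_1+c_0Y\le C\big(V+\|\na\phi\|_2\big).
\end{equation}
Let $M=2+(C_1+1)/c_0$ and $\mathcal F=\mathcal E+MV\|q\|_1$. From \eqref{Ib}, \eqref{balance}, \eqref{mass} and Young's inequality,
\begin{equation}\label{lyap}
\frac{d\mathcal F}{dt}+\nu\|\na u\|_2^2+\frac12\|\na\phi\|_2^2+VY\le CV^2 .
\end{equation}
By \eqref{e1} and $0\le\phi_e\le1$,
\[
\frac12\|u\|_2^2+V\|q\|_1\le\mathcal F\le C\big(\|\na u\|_2^2+\|\na\phi\|_2^2+VY+V^2\big).
\]
Therefore $\mathcal F'+c\min\{1,\nu\}\mathcal F\le CV^2$. So $\mathcal F$ is bounded, and $\limsup\mathcal F\le CV^2/\min\{1,\nu\}$.

In particular, $\|F\|_\infty\le C(V+\|q\|_1)$ is bounded for all time. Then \eqref{linf} with $\alpha=0$ bounds $\|q\|_\infty$, and \eqref{unif} follows. The same inequality, started at a late time, gives \eqref{ball}. Since $u$ is now uniformly bounded, \eqref{linf} with a small $\alpha>0$ gives the last assertion of Theorem \ref{main}.

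Because $\mathcal E$ is bounded, \eqref{balance} shows that the averages of $VI$ and of $\nu\|\na u\|_2^2+\|\na\phi\|_2^2$ over $[0,T]$ differ by $O(1/T)$. The second average is at least $\gamma V^2$ by the Dirichlet principle. It is at most $CV^2+O(1/T)$ by \eqref{lyap}. This proves Theorem \ref{ohm}.

\section{Arbitrary electrodes}
We now drop the assumption of smooth contact. For instance, $K$ may be $\Rr^2\setminus\Omega$ for an annulus $\Omega$ (plates), or just $\Gamma$ (wires).

\begin{thm}\label{weak}
Let the electrodes be arbitrary. Let $V,\nu>0$, $u_0\in H$ and $q_0\in L^\infty(\Omega)$. Then \eqref{sys}--\eqref{pot} has a global distributional solution with these data such that, for all $T$,
\begin{gather*}
u\in C_w([0,T];H)\cap L^2(0,T;H_0^1),\qquad q\in C_w([0,T];L^2_{loc}(\Omega)),\\
\Phi-V\chi\in L^\infty(0,T;\HH(D)),\qquad \phi-V\chi\in L^2(0,T;H_0^1(\Omega)).
\end{gather*}
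All spatial derivatives of $u$, $q$ and $\phi$ are locally bounded in $\Omega\times(0,\infty)$.
\end{thm}

We round the edges, apply Theorem \ref{main}, and pass to the limit. The following estimate makes this possible. It also completes the proof of Theorem \ref{main}.

\begin{prop}\label{interior}
Let $(u,q)$ be a solution constructed in the previous section, and suppose that
\begin{equation}\label{M}
\|q_0\|_\infty+\sup_{t\le T}\big(\|u\|_2+\|\Phi\|_\HH\big)+\int_0^T\big(\|\na u\|_2^2+\|\na\phi\|_2^2\big)\,dt\le M .
\end{equation}
Let $\Omega'\subset\Omega$ be compact and $t_0>0$. Then $q$ and $\na\phi$ are bounded in $L^\infty(0,T;L^6(\Omega'))$, and each spatial derivative of $u$, $q$ and $\phi$ is bounded on $\Omega'\times[t_0,T]$. The bounds depend only on $M$, $T$, $t_0$, $\nu$, $\Omega'$, the order of the derivative, and a lower bound for $\dist(\Omega',K)$.
\end{prop}
\begin{proof}
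Let $\eta$ and $h$ be as in Lemma \ref{local}. Let $\zeta(x,t)$ be a smooth cutoff supported in the interior of $\{\eta=1\}$. Then $f=\zeta q$ solves, in $\Rr^2$,
\begin{equation}\label{cut}
\pa_tf+u\cdot\na f+\Lambda f=[\Lambda,\zeta](\eta q)+\zeta\Delta h+(\pa_t\zeta+u\cdot\na\zeta)q .
\end{equation}
The commutator is bounded on $L^p$ for $1<p<\infty$, and on $H^s$ for $s\ge0$.

We first bound $q$ in $L^p$. Take $\zeta=\zeta_1(x)^2$ with $0\le\zeta_1\le1$. Let $p\ge2$ and $w=|f|^{p/2}$. We test \eqref{cut} with $|f|^{p-2}f$ and use $\langle\Lambda f,|f|^{p-2}f\rangle\ge\frac2p\|w\|_W^2$. Since $\zeta_1^{2p-1}|q|^p\le w^{3/2}|\eta q|^{p/4}$, the term containing $u$ is at most
\[
C\|u\|_4\|w\|_4\|w\|_2^{\frac12}\|\eta q\|_p^{\frac p4}.
\]
By Young's inequality and $W\subset L^4$,
\[
\frac d{dt}\|w\|_2^2+\|w\|_W^2\le C\|u\|_4^4\|w\|_2^2+C\big(1+\|\eta q\|_p^p\big).
\]
The integral of $\|u\|_4^4$ in time is controlled by \eqref{M}. Thus a local bound for $q$ in $L^p_tL^p_x$ bounds $w$ in $L^\infty_tL^2\cap L^2_tL^4\subset L^3_tL^3$. It therefore bounds $q$ locally in $L^\infty_tL^p_x\cap L^{3p/2}_tL^{3p/2}_x$. The case $p=2$ is available from \eqref{qloc}. After four steps, $q$ is bounded in $L^\infty(0,T;L^6_{loc})$. By Lemma \ref{local}, so is $\na\phi$.

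In the rest of the proof, bounds are local in $\Omega$ and uniform for $t$ in compact subsets of $(0,T]$, and cutoffs vanish near $t=0$. Following Serrin \cite{serrin}, we use the equation for the vorticity $\omega=\na^\perp\cdot u$,
\begin{equation}\label{vort}
\pa_t\omega-\nu\Delta\omega=-\na\cdot(u\omega)-\na^\perp\cdot(q\na\phi).
\end{equation}
We test it with $\zeta^2\omega$. The transport term obeys
\[
\Big|\int\zeta\omega^2\,u\cdot\na\zeta\Big|\le C\|u\|_4\|\omega\|_2\|\zeta\omega\|_4\le\frac\nu4\|\na(\zeta\omega)\|_2^2+\|\omega\|_2^2+C\|u\|_4^4\|\zeta\omega\|_2^2,
\]
and $q\na\phi$ is bounded in $L^3_{loc}$. By Gronwall's inequality $\omega$ is bounded in $L^2_{loc}$, and so $u$ is bounded in $H^1_{loc}$.

If the right side of a heat equation is the divergence of a field bounded in $W^{s,r}_{loc}$, then the solution is bounded in $W^{s',r}_{loc}$ for $s'<s+1$. We apply this to \eqref{vort} with $s=0$ and $r<2$ close to $2$. It bounds $\omega$ in every $L^p_{loc}$ with $p<\infty$. A second application, with $r=3$, bounds $\omega$ in a H\"older space. Hence $u$ is locally Lipschitz.

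Suppose now that $q$ is bounded in $H^s_{loc}$, with $s\ge0$ and $s\ne1$. If $s>1$, then $q\na\phi$ is bounded in $H^s_{loc}$ by Lemma \ref{local}, and repeated use of \eqref{vort} bounds $u$ in $H^{s+1}_{loc}$. In all cases the right side of \eqref{cut} is bounded in $H^s$. We take $\zeta$ supported in a small disc. Cutting off the stream function, we replace $u$ by a compactly supported divergence-free field $v$ which equals $u$ on the support of $\zeta$. For the Littlewood--Paley blocks $\Delta_j$ we have \cite[Chapter 2]{bcd}
\[
\|[v\cdot\na,\Delta_j]f\|_{L^2}\le C2^{-js}\|\na v\|_Z\|f\|_{H^s},
\]
where $Z=L^\infty$ if $s<1$ and $Z=H^s$ if $s>1$. Therefore
\[
\frac d{dt}\|\Delta_jf\|_{L^2}+c2^j\|\Delta_jf\|_{L^2}\le C2^{-js},\qquad j\ge0 .
\]
As $f$ vanishes initially, $\|\Delta_jf\|_{L^2}\le C2^{-j(s+1)}$. So $q$ is bounded in $H^{s'}_{loc}$ for all $s'<s+1$. Iteration from $s=0$ completes the proof.
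\end{proof}

We turn to the proof of Theorem \ref{weak}. For small $\eps$ let
\[
K_i^\eps=K_i\cup\{\xi\in\Rr^3:\dist(\xi,\Gamma_i)\le\eps\},\qquad\Omega^\eps=\{x\in\Omega:\dist(x,\Gamma)>\eps\}.
\]
The curve $\pa\Omega^\eps$ is a compact subset of $D$. Near it, $K^\eps$ coincides with a smooth solid tube which meets the plane at a right angle. So the contact is smooth. We choose divergence-free $u_0^\eps\in C_0^\infty(\Omega^\eps)$ converging to $u_0$ in $L^2$, and we solve the system in $\Omega^\eps$ with data $u_0^\eps$ and $q_0|_{\Omega^\eps}$. The same $\chi$ serves for all small $\eps$.

Omitting the index $\eps$, we have
\[
\|\Phi-V\chi\|_\HH^2=2(Sq,q)+4V(q,\phi_e-\chi)+V^2\|\Phi_e-\chi\|_\HH^2 .
\]
We test the charge equation with $\phi-V\chi$ and the fluid equation with $u$, and obtain
\[
\frac d{dt}\Big(\frac12\|u\|_2^2+\frac14\|\Phi-V\chi\|_\HH^2\Big)+\nu\|\na u\|_2^2+\|\na\phi\|_2^2=V(\na\phi-qu,\na\chi).
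\]
In the film, $\na\chi$ is supported in a fixed compact subset of $\Omega$. By \eqref{qloc}, the right side is at most
\[
CV\big(\|\na\phi\|_2+\|u\|_2(\|\na\phi\|_2+\|\Phi\|_\HH)\big),
\]
with $C$ independent of $\eps$. The initial energy is bounded uniformly in $\eps$, because $0\le G\le N$ and $\|\Phi_e\|_\HH\le\|\chi\|_\HH$. Gronwall's inequality gives \eqref{M} uniformly in $\eps$, and Proposition \ref{interior} applies.

We extend $u^\eps$ and $\phi^\eps-V\chi$ by zero to $\Omega$. By the equations, the pairings of $q^\eps$ with test functions, and of $u^\eps$ with divergence-free test fields, are equicontinuous in time. Along a subsequence, and for all $T$, $u^\eps$ converges in $C_w([0,T];H)$ and $q^\eps$ converges in $C_w([0,T];L^2_{loc})$. By the interior bounds, both converge pointwise in $\Omega\times(0,\infty)$. Being bounded in $L^4(0,T;L^4_{loc})$, they converge strongly in $L^2(0,T;L^2_{loc})$. We may also assume that $\Phi^\eps-V\chi$ converges weakly-$*$ in $L^\infty(0,T;\HH(D))$, and that its trace converges weakly in $L^2(0,T;H_0^1(\Omega))$. This suffices to pass to the limit in \eqref{sys}. Each compact subset of $D$ avoids $K^\eps$ for small $\eps$ and meets $\Omega$ in a compact set, so \eqref{pot} holds in the limit as well. Theorem \ref{weak} is proved.

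\section{The onset of convection}
Let $\Omega=\{r_1<|x|<r_2\}$, with polar coordinates $(r,\vartheta)$. We assume smooth contact, that $K$ is bounded and $D$ is connected, and that each electrode is invariant under rotations about the $z$ axis and under $z\mapsto-z$.

By \eqref{coer}, $L:W\to W'$ is Fredholm of index zero. If $Lf=0$, then $Sf\in H_0^1$ is harmonic, so $Sf=0$ and $f=0$ by \eqref{e1}. Hence there is a unique $q_c\in W$ with $Lq_c=g$. It is radial, it satisfies $\phi_e+Sq_c=\phi_c$, and it is smooth in $\Omega$ by Lemma \ref{local}. The force $q_c\na\phi_c$ is a gradient. So $u=0$, $q=Vq_c$ is a steady state, called the conduction state.

\begin{thm}\label{onset}
There are $c>0$ and $m_0$, depending only on $\Omega$ and $K$, with the following properties.

\noindent{\rm(i)} If $V^2\le c\nu$, then $\|u\|_2+\|q-Vq_c\|_{H^{-1}}$ decays exponentially for every solution.

\noindent{\rm(ii)} For each integer $m\ge m_0$ there is $\sigma_m>0$ such that, for fixed $\nu$ and $V\to\infty$, the linearization about the conduction state has an eigenvalue $V(\sigma_m+o(1))$ with angular wave number $m$. In particular, the number of unstable modes tends to infinity with $V$.
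\end{thm}

For (i), let $f=q-Vq_c$. Since $(q_c,u\cdot\na\phi_c)=0$, testing the equations with $u$ and $Sf$ gives
\[
\frac12\frac d{dt}\big(\|u\|_2^2+(Sf,f)\big)+\nu\|\na u\|_2^2+\|\na Sf\|_2^2=-V(f,u\cdot\na\phi_c).
\]
By \eqref{e1}, the right side is at most $CV\|\na Sf\|_2\|\na u\|_2$. It is absorbed if $V^2\le c\nu$, and the decay follows from \eqref{e1} and the Poincar\'e inequality.

For (ii), we first show that $q_c'\phi_c'>0$ on some interval, where primes denote radial derivatives. By symmetry, $\pa_z\Phi_e=0$ on $\Omega$. Suppose that $g=-\pa_z^2\Phi_e$ also vanished on $\Omega$. Then the harmonic function $\pa_z\Phi_e$ would have zero Cauchy data, and would vanish in $D$. As $\Phi_e$ decays at infinity, it would vanish outside a large cylinder, and hence in $D$, which is false. So $g\not\equiv0$ and $q_c\not\equiv0$. Since $\int q_c^2/d<\infty$, a monotone $q_c$ would tend to zero at both ends of $(r_1,r_2)$. Thus $q_c'$ takes both signs, while $\phi_c'$ never vanishes.

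We now use complex spaces. For $m\ge1$, let $H_m\subset H$ consist of the fields $u=\na^\perp(\psi(r)e^{im\vartheta})$ with $\psi\in H_0^1(r_1,r_2)$, and let $W_m'$ be the part of $W'$ with wave number $m$. With $u_r$ the radial component of $u$, define
\[
Eu=\phi_c'u_r\in W,\qquad Qu=q_c'u_r\in W' .
\]
Both operators are compact on $H_m$. Indeed, if $u\rightharpoonup0$ in $H_m$, then $u_r$ is bounded in $H_0^1$ and tends to zero uniformly. So $Eu\to0$ in $W$. Also $Qu\to0$ in $W'$, by \eqref{prod} and because $q_c'\in W'$.

The operator $S$ extends to a bounded map from $W'$ to $W$. To see this, note that by transversality $K$ contains a planar collar just outside $\Omega$. The trace theorem then gives $\|Z|_\Omega\|_W\le C\|Z\|_\HH$ for $Z\in\HH(D)$. We apply this to the potential $\Psi$ of Lemma \ref{energy}, for which $\|\Psi\|_\HH^2=2\langle f,Sf\rangle$.

The linearized equations are
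\[
\pa_tu+\nu Au=-V\PP(f\na\phi_c+q_c\na Sf)=-V(E^*-Q^*S)f,\qquad \pa_tf+Lf=-VQu .
\]
Thus $V\lambda$ is an eigenvalue if there is $w=(u,f)\ne0$ in $H_m\times W_m'$ with
\begin{equation}\label{eig}
(\lambda+V^{-1}\mathcal A)w=\mathcal Mw,\qquad \mathcal Aw=(\nu Au,Lf),\qquad\mathcal Mw=-\big((E^*-Q^*S)f,\,Qu\big).
\end{equation}
The operator $\mathcal M$ is compact. The operator $\mathcal K=E^*Q-Q^*SQ$ is compact and selfadjoint on $H_m$, and for $\psi\in C_0^\infty$,
\[
(\mathcal Ku,u)=\int_\Omega q_c'\phi_c'|u_r|^2-(SQu,Qu).
\]
Take $u=m^{-1}\na^\perp(\psi e^{im\vartheta})$ with a fixed $\psi\ne0$ supported where $q_c'\phi_c'>0$. The first term is positive and independent of $m$. The second tends to zero as $m\to\infty$, because $Qu\rightharpoonup0$ in $L^2$ and $S$ is compact on $L^2$. So for $m\ge m_0$ the operator $\mathcal K$ has an eigenvalue $\sigma_m^2$ with $\sigma_m>0$. If $u$ is a corresponding eigenvector, then $(u,-Qu/\sigma_m)$ is an eigenvector of $\mathcal M$ with eigenvalue $\sigma_m$.

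Fix $m$, and take a small closed disc about $\sigma_m$ in the open right half plane, containing no other eigenvalue of $\mathcal M$. By \eqref{coer}, $-L$ with domain $W$ generates an analytic semigroup on $W'$ \cite[Chapter 1]{ouhabaz}. Hence $(\lambda+V^{-1}\mathcal A)^{-1}\to\lambda^{-1}$ strongly as $V\to\infty$, uniformly in the disc. Because $\mathcal M$ is compact,
\[
\mathcal N_V(\lambda)=\mathrm{Id}-(\lambda+V^{-1}\mathcal A)^{-1}\mathcal M\ \longrightarrow\ \mathrm{Id}-\lambda^{-1}\mathcal M
\]
in norm, uniformly in the disc. The limit is invertible on the boundary circle. Suppose that $\mathcal N_V$ were invertible in the whole disc along a sequence $V\to\infty$. By the maximum modulus principle, $\mathcal N_V(\sigma_m)^{-1}$ would stay bounded. Then $\mathrm{Id}-\sigma_m^{-1}\mathcal M$ would be invertible, which it is not. By the Fredholm alternative, \eqref{eig} has a solution with $\lambda$ in the disc for all large $V$. The disc is arbitrarily small, and Theorem \ref{onset} follows.

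\end{document}
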